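\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage,colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ring}{\mathcal{R}}
\newcommand{\field}{\mathcal{K}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\GP}{\operatorname{GP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ksets}{\binom{[n]}{k}}
\newcommand{\nlace}{\mathsf{N}}
\newcommand{\positr}{\mathsf{P}}
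\newcommand{\cS}{\mathcal{S}}
\newcommand{\opoid}{\mathring{\Pi}}
\newcommand{\ptf}{\mathfrak{P}}
\newcommand{\clalg}{\mathsf{A_{clu}}}
\newcommand{\clalgptf}{\mathsf{A^{\ptf}_{clu}}}
\newcommand{\algGP}{\mathsf{A_{GPB}}}
\newcommand{\algGPptf}{\mathsf{A^{\ptf}_{GPB}}}
\newcommand{\algMS}{\mathsf{A_{MS}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tG}{\widetilde{G}}

\title{Positroid varieties as cluster retracts of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jensen--Riordan--Su proved that the cluster characters of the Gorenstein projective
modules over a necklace algebra span, after localisation, a cluster algebra isomorphic
to the coordinate ring of an open positroid variety. Their result includes
Galashin--Lam's Theorem. We give a short proof. Extend a plabic seed of the positroid
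to a seed of the Grassmannian, replace the new variables by suitable powers of a
parameter, and set the parameter to zero. The three-term Pl\"ucker relations show that
this is well defined, and the resulting map is inverse to restriction of functions.
The proof needs no bases and no twist map, and it reaches Galashin--Lam's Theorem
without representation theory. An example in $\Gr(6,12)$ shows that one equality,
which Jensen--Riordan--Su state before localisation, holds in general only after it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first four subsections fix notation and state the known results that the proofs use.

\subsection{The Grassmannian cluster category}
Fix $0<k<n$. We write $\Gr=\Gr(k,n)$ for the affine cone over the Grassmannian and
$\Delta_I$, $I\in\ksets$, for the Pl\"ucker coordinates. Two $k$-sets $I,J$ are
\emph{non-crossing} if there are no cyclically ordered $a,b,c,d$ with
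$a,c\in I\setminus J$ and $b,d\in J\setminus I$.

Put $\ring=\CC[[t]]$ and $\field=\CC((t))$. The $\ring$-algebra $C$ of \cite{JKS1} has
vertices $\ZZ_n$, arrows $x_a\colon a-1\to a$ and $y_a\colon a\to a-1$, and relations
$xy=yx=t$ and $x^k=y^{n-k}$. It is an order in $C[t^{-1}]\cong M_n(\field)$. The
category $\CM C$ consists of the $C$-modules that are free of finite rank over $\ring$.
All $\Hom$ and $\Ext$ groups are taken over $C$.

The rank one module $M_I$ has a copy of $\ring$ at every vertex, with
$(x_a,y_a)=(1,t)$ for $a\in I$ and $(x_a,y_a)=(t,1)$ for $a\notin I$. So a homomorphism
$M_I\to M_J$ that multiplies by $c$ at the vertex $j$ multiplies by
\begin{equation}\label{eq:hom}
c\,t^{\,|I\cap(j,a]|-|J\cap(j,a]|}
\end{equation}
at the vertex $a$. For a collection $\cS$ of $k$-sets, put $M_\cS=\bigoplus_{I\in\cS}M_I$.

\begin{itemize}
\item[(C1)] $\CM C$ is a Krull--Schmidt Frobenius category, and $\Ext^1(M,N)$ is
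functorially dual to $\Ext^1(N,M)$. The group $\Ext^1(M_I,M_J)$ vanishes exactly when
$I,J$ are non-crossing, and $M_\cS$ is cluster tilting for every maximal non-crossing
collection $\cS$ \cite[\S\S4, 5]{JKS1}.

\item[(C2)] There is a map $\Psi\colon\CM C\to\CC[\Gr]$ with $\Psi_{M_I}=\Delta_I$ and
$\Psi_{M\oplus N}=\Psi_M\Psi_N$. If $\Ext^1(M,N)\neq0$, then $\Psi_M\Psi_N$ is a linear
combination of functions $\Psi_X$, where $X$ is a non-split extension of $M$ by $N$ or
of $N$ by $M$. If $\dim\Ext^1(M,N)=1$, it is the sum of the two such functions. This is
\cite[Thm 1]{GLS07}, homogenised as in \cite[\S9]{JKS1}.

\item[(C3)] Each non-projective indecomposable summand $T_i$ of a basic cluster tilting
object $T$ has a unique replacement $T_i^*$, and $\dim\Ext^1(T_i,T_i^*)=1$. The two
non-split extensions, called \emph{mutation sequences}, give the minimal almost split
maps to and from $T_i$ in $\add T$. They thus determine the arrows at $i$ in the Gabriel
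quiver of $(\End T)^{\mathrm{op}}$. There are no loops or 2-cycles at $i$, and replacing
$T_i$ by $T_i^*$ mutates the quiver, if arrows between projectives are ignored
\cite[Prop. 4.2, Thm 6.1]{JKS2}.
\end{itemize}

\subsection{The subcategories $\GP B$}
Fix a \emph{Grassmann necklace} $\nlace=(I_1,\dots,I_n)$, that is, $k$-sets with
$I_i\setminus\{i\}\subseteq I_{i+1}$ for all $i\in\ZZ_n$. A subscript $B$ on an algebra
will mean localisation at the $\Delta_I$ with $I\in\nlace$.

By \cite[\S2]{JKS3}, $\nlace$ corresponds to an order $B$ with
$C\subseteq B\subseteq C[t^{-1}]$ and $B\cong\bigoplus_iM_{I_i}$ as a $C$-module. Let
$\CM B\subseteq\CM C$ be the full subcategory of $B$-modules. Its objects are those of
$\CM C$ that are quotients of modules in $\add B$. Put
\[
\GP B=\{M\in\CM B\colon \Ext^1(M,B)=0\}.
\]
\begin{itemize}
\item[(G)] $\GP B$ is closed under extensions in $\CM C$ and is Frobenius, with
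projective-injective objects $\add B$. For $M\in\CM B$, the kernel $\Omega M$ of a
surjection $P_M\to M$ with $P_M\in\add B$ lies in $\GP B$
\cite[Prop. 2.9, Lem. 2.12, Thm 2.14]{JKS3}.
\end{itemize}
The function $\ptf_M=\Psi_{\Omega M}/\Psi_{P_M}\in\CC[\Gr]_B$ does not depend on the
surjection, by Schanuel's Lemma. Let $\algGP$ and $\algGPptf$ be the algebras spanned by
the $\Psi_M$ and by the $\ptf_M$, respectively, for $M\in\GP B$. The localisation of
$\algGPptf$ at the $\ptf_{M_I}=\Delta_I^{-1}$, $I\in\nlace$, is written
$(\algGPptf)_{B^{-1}}$.

\subsection{Positroid varieties}
Write $I\leq_iJ$ if $|I\cap[i,a]|\geq|J\cap[i,a]|$ for every cyclic interval $[i,a]$.
The \emph{positroid} of $\nlace$ is $\positr=\{J\colon I_i\leq_iJ\text{ for all }i\}$,
and it contains $\nlace$. The positroid variety $\Pi$ and the open positroid variety
$\opoid$ have coordinate rings
\[
\CC[\Pi]=\CC[\Gr]/\langle\Delta_J\colon J\notin\positr\rangle,
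\qquad \CC[\opoid]=\CC[\Pi]_B .
\]
Let $p\colon\CC[\Gr]_B\to\CC[\opoid]$ be the quotient map.

Plabic graphs are always reduced. The label of a face consists of those $j$ for which the
face lies to the left of the strand ending at $j$. Fix a plabic graph $G$ with necklace
$\nlace$, and let $\cS$ be its set of face labels. The boundary faces are labelled
by~$\nlace$.

\begin{itemize}
\item[(P1)] Some real $k\times n$ matrix has $\Delta_J>0$ for $J\in\positr$ and
$\Delta_J=0$ for $J\notin\positr$ \cite{Pos,Oh}.

\item[(P2)] The sets $\cS$ that arise from plabic graphs are the maximal non-crossing
collections in $\positr$ containing $\nlace$. Any two are linked by \emph{square moves}
\cite[Thms 1.4, 1.5]{OPS}. Such a move exchanges $Lac$ and $Lbd$ in a collection
containing $Lab$, $Lbc$, $Lcd$ and $Lad$, where $a<b<c<d$ and $Lac=L\cup\{a,c\}$.

\item[(P3)] $\CC[\Pi]$ is a domain of dimension $|\cS|$ \cite[Thms 5.9, 5.15]{KLS},
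\cite[Thm 6.8]{OPS}.
\end{itemize}

\subsection{Cluster structures on positroid varieties}
The ice quiver $Q_G$ has vertex set $\cS$, with $\nlace$ frozen. It has an arrow across
each bicoloured edge of $G$, oriented according to the colours, except that 2-cycles are
cancelled and arrows between frozen vertices are omitted. Let $\clalg$ be the cluster
algebra with initial seed $(\{\Delta_I\}_{I\in\cS},Q_G)$, in which the frozen variables
are not inverted, and put $\algMS=(\clalg)_B$. Clusters are understood to include the
frozen variables.

\begin{itemize}
\item[(A1)] If $\positr=\ksets$, then $\clalg=\CC[\Gr]$ \cite{Scott}. So each element of
$\CC[\Gr]$ is a Laurent polynomial in each cluster \cite{FZ1}.

\item[(A2)] The cluster algebra of $Q_G$ with inverted frozen variables is locally acyclic
\cite[Thm 3.3]{MS}. It therefore equals $\bigcap_\bx\CC[\bx^{\pm1}]$, where $\bx$ runs
over its clusters \cite{Mu,Mu2}.

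\item[(A3)] If $\positr=\ksets$, then $Q_G$ is the Gabriel quiver of
$(\End M_\cS)^{\mathrm{op}}$ without its arrows between frozen vertices
\cite[Thm 10.3]{BKM}. We orient all quivers $Q_G$ by the rule that makes this true.
Reversing every arrow would not change any exchange relation.
\end{itemize}

Muller--Speyer \cite{MS} proved (A2) and conjectured that $\algMS\cong\CC[\opoid]$. The
case of Schubert varieties was settled in \cite{SSBW}. Galashin--Lam \cite{GL} proved the
conjecture by combining (A2) with Leclerc's work on preprojective algebras \cite{Lec} and
with the twist map \cite{MS17}. Cluster structures on the larger class of braid varieties
were later built from weaves \cite{CGGLSS} and from three-dimensional plabic graphs
\cite{GLSS}. Pressland \cite{Pr} categorified $\algMS$ for connected positroids, and
Riordan \cite{Rio} lifted Leclerc's categories to $\CM C$. Jensen--Riordan--Su \cite{JRS}
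related $\GP B$ to $\opoid$ for every positroid and obtained a second direct proof of the
conjecture. It combines (A1) and (A2) with generic bases of several subalgebras, and of
an ideal, in $\CC[\Gr]$.

\subsection{Main results}
We reprove the main theorem of \cite{JRS}. The geometric part comes first and involves no
categories. Let $\FF$ be the field generated by the $\Delta_I$, $I\in\cS$, inside the
function field of $\Gr$.

\begin{theorem}[Theorem \ref{thm:retract}]\label{intro1}
We have $\clalg\subseteq\CC[\Gr]$ and $\algMS=\CC[\Gr]_B\cap\FF$. The map $p$ restricts to
an isomorphism $\algMS\to\CC[\opoid]$.
\end{theorem}

For the categorical part it then suffices to see that the functions $\Psi_M$,
$M\in\GP B$, lie in $\FF$. On the way, Theorem \ref{thm:sub} recovers the cluster
substructure of $\GP B$ and shows that $Q_G$ is the ice Gabriel quiver of $M_\cS$. Hence
$\clalg$ is the algebra given that name in \cite{JRS}. Let $\clalgptf$ be the cluster
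algebra with initial seed $(\{\ptf_{M_I}\}_{I\in\cS},Q_G)$.

\begin{theorem}[Theorem \ref{thm:main}; {\cite[Thm 1.3]{JRS}}]\label{intro2}
\leavevmode
\begin{enumerate}
\item $\clalg\subseteq\algGP$ and $(\algGP)_B=(\clalg)_B$. The cluster algebras $\clalg$
and $\clalgptf$ are isomorphic.
\item $p$ maps $(\algGP)_B$ isomorphically onto $\CC[\opoid]$ and embeds $\algGP$ in
$\CC[\Pi]$.
\item $p$ maps $(\algGPptf)_{B^{-1}}$ isomorphically onto $\CC[\opoid]$ and embeds
$\algGPptf$ in $\CC[\opoid]$.
\end{enumerate}
\end{theorem}

This differs from the statement in \cite{JRS} at one point. There the equality in (1)
appears without localisation, as $\algGP=\clalg$, and is deduced from (A2), which needs
invertible frozen variables. The unlocalised equality is false in general.

\begin{proposition}[Proposition \ref{prop:ex}]
There is a necklace of type $(6,12)$ for which $\algGP\neq\clalg$.
\end{proposition}

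The new step is the construction of the inverse map in Theorem \ref{intro1} by a monomial
substitution. It takes the place of the generic bases in \cite{JRS}, and of the twist and
Leclerc's categories in \cite{GL}. The proof of Theorem \ref{intro2} also avoids the
functorial finiteness of $\GP B$, the dimer algebras of \cite{CKP} and the reduction to
connected positroids, all of which occur in \cite{JRS}.

Several ideas are borrowed. From \cite{JRS} we keep the plan of placing $\clalg$ inside
$\CC[\Gr]$ and finishing with a comparison of dimensions. Further debts to that paper are
noted in \S\ref{sec:cat}. Passing to smaller positroids by freezing and deleting vertices
was considered in \cite{PS}. Our exponents form a positive tropical Pl\"ucker vector in the
sense of \cite{SW}, and we obtain them by Whitney's device of smoothing with a Gaussian
kernel \cite{Wh}. Discarding terms of Laurent expansions is also the idea behind Qin's
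freezing operators \cite{Qin}, although no result about those operators is used.

\section{A retraction onto the open positroid variety}\label{sec:ret}

The results quoted in this section are (P1)--(P3), (A1), (A2) and a standard lemma on
bridges.

\subsection{Extending the seed}

\begin{lemma}\label{lem:bridge}
There is a plabic graph $\tG$ with positroid $\ksets$ whose face labels include $\cS$,
such that $Q_G$ and $Q_{\tG}$ have the same arrows at each interior face of $G$.
\end{lemma}

\begin{proof}
Let $f$ be the bounded affine permutation of $G$. If $f$ is increasing, then $f(i)=i+k$
and we take $\tG=G$. Otherwise choose $i$ with $f(i)>f(i+1)$ and add a \emph{bridge}: a
white vertex on the leg at $i$ and a black vertex on the leg at $i+1$, joined by an edge
close to the boundary. The new graph is reduced and has permutation $fs_i$, with one
inversion fewer \cite[Lem. 8.2]{MS17}. The bridge interchanges the starting points of two
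strands and moves no end point, so the old faces keep their labels (see also
\cite[\S4]{SSBW}). The one new face is cut off from a boundary face, and no edge of an
interior face is affected. Now repeat.
\end{proof}

Let $\cS\sqcup\cS'$ be the set of face labels of $\tG$, and put
$\by=\{\Delta_K\}_{K\in\cS'}$. By (A1), the $\Delta_I$ with $I\in\cS$ are algebraically
independent, and $\by$ is algebraically independent over $\FF$.

\begin{corollary}\label{cor:incl}
$\clalg\subseteq\CC[\Gr]$ and $\CC[\Gr]_B\subseteq\algMS[\by^{\pm1}]$.
\end{corollary}

\begin{proof}
No arrow of $Q_{\tG}$ joins an interior face of $G$ to $\cS'$. This remains true after
mutation at interior faces of $G$, since a new arrow joins two neighbours of the mutated
vertex. So such mutations have the same exchange relations for $G$ and for $\tG$. Hence
$\bx\cup\by$ is a cluster of $\CC[\Gr]$ for every cluster $\bx$ of $\clalg$, which gives
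the first inclusion.

By (A1), any $g\in\CC[\Gr]_B$ can be written as $g=\sum_mc_m\by^m$ with
$c_m\in\CC[\bx^{\pm1}]\subseteq\FF$. The coefficients $c_m$ are determined by $g$ and do
not depend on $\bx$. By (A2) they lie in $\algMS$.
\end{proof}

\subsection{The exponents}
Recall the three-term Pl\"ucker relations
\begin{equation}\label{eq:pl}
\Delta_{Lac}\Delta_{Lbd}=\Delta_{Lab}\Delta_{Lcd}+\Delta_{Lad}\Delta_{Lbc}
\qquad(a<b<c<d).
\end{equation}

\begin{lemma}\label{lem:w}
There is a function $w\colon\ksets\to\ZZ_{\geq0}$ that vanishes exactly on $\positr$ and
satisfies
\begin{equation}\label{eq:trop}
w(Lac)+w(Lbd)=\min\{w(Lab)+w(Lcd),\ w(Lad)+w(Lbc)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be a matrix as in (P1), and let $E$ be the $n\times n$ matrix with entries
$z^{(i-j)^2}$, where $z$ is an indeterminate. For $I=\{i_1<\dots<i_k\}$ and
$J=\{j_1<\dots<j_k\}$, put $d(I,J)=\sum_s(i_s-j_s)^2$. By the rearrangement inequality,
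the minor $\det E_{I,J}$ is $z^{d(I,J)}$ plus terms of higher degree. By the
Cauchy--Binet formula,
\[
\Delta_J(WE)=\sum_{I\in\positr}\Delta_I(W)\det E_{I,J}.
\]
So the lowest term of $\Delta_J(WE)$ has a positive coefficient and has degree
\[
w(J)=\min_{I\in\positr}d(I,J).
\]
This vanishes exactly when $J\in\positr$. Evaluating \eqref{eq:pl} at $WE$ and comparing
lowest terms gives \eqref{eq:trop}.
\end{proof}

\subsection{The retraction}

\begin{theorem}\label{thm:retract}
We have $\clalg\subseteq\CC[\Gr]$ and $\algMS=\CC[\Gr]_B\cap\FF$. The map $p$ restricts to
an isomorphism $\algMS\to\CC[\opoid]$.
\end{theorem}

\begin{proof}
The first sentence follows from Corollary \ref{cor:incl}, as $\by$ is algebraically
independent over $\FF$. For the second, define a homomorphism of $\algMS$-algebras
\[
\phi\colon\algMS[\by^{\pm1}]\to\algMS[z^{\pm1}],\qquad
\Delta_K\mapsto z^{w(K)}\quad(K\in\cS').
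\]
Call a $k$-set $J$ \emph{good} if the lowest term of $\phi(\Delta_J)$ is $c_Jz^{w(J)}$,
where the Laurent polynomial $c_J$ takes a positive real value when all $\Delta_I$,
$I\in\cS$, are set to $1$.

The sets in $\cS'$ are good by definition, and those in $\cS$ are good because $w$
vanishes on $\cS\subseteq\positr$. Suppose that $Lab,Lbc,Lcd,Lad$ are good, and apply
$\phi$ to \eqref{eq:pl}. By positivity, no cancellation occurs in lowest degree on the
right. On the left, lowest terms multiply, since $\algMS$ is a domain. So
\eqref{eq:trop} shows that $Lac$ is good if and only if $Lbd$ is. Every $k$-set belongs to
a maximal non-crossing collection, which by (P2) is reached from $\cS\sqcup\cS'$ by square
moves. Hence every $k$-set is good.

As $w\geq0$, it follows that $\phi$ maps $\CC[\Gr]_B$ into $\algMS[z]$. Setting $z=0$
gives a homomorphism $\CC[\Gr]_B\to\algMS$. It is the identity on $\algMS$, and it kills
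$\Delta_J$ for $J\notin\positr$, because then $w(J)>0$. It therefore induces a
homomorphism
\[
\rho\colon\CC[\opoid]\to\algMS\qquad\text{with}\qquad
\rho\circ p|_{\algMS}=\mathrm{id}.
\]
In particular $\rho$ is surjective. By (P3), its source and target are domains of the same
transcendence degree $|\cS|$ over $\CC$. So $\rho$ is an isomorphism, and its inverse is
$p|_{\algMS}$.
\end{proof}

\begin{remark}
Without (A2), the same argument embeds $\CC[\opoid]$ in the upper cluster algebra, with
image containing $\algMS$. These are the two inclusions that occupy most of \cite{GL}.
There, as here, (A2) only serves to close the gap between them.
\end{remark}

\section{Cluster characters on $\GP B$}\label{sec:cat}

We show that $\GP B$ has no extensions with the summands added in Lemma \ref{lem:bridge},
and deduce that $\algGP\subseteq\FF$.

\subsection{Vanishing of extensions}
First note that
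\begin{equation}\label{eq:rk1}
M_J\in\CM B\iff J\in\positr,
\end{equation}
as observed in \cite[\S3.2]{JRS}. Indeed, by \eqref{eq:hom}, some map $M_I\to M_J$ is onto
at the vertex $j$ if and only if $I\leq_{j+1}J$. So $M_J$ is a quotient of a module in
$\add B$ if and only if, for each $j$, some $I_i\leq_{j+1}J$. Since
$I_{j+1}\leq_{j+1}I_i$ for all $i$, this means that $J\in\positr$.

In \cite{JRS}, the next statement comes from the decomposition in
\cite[Prop. II.2.3]{BIRS}. We prove it directly, using the module $\tN$ constructed in
\cite[\S2.3]{JRS}.

\begin{proposition}\label{prop:ext}
Let $N\in\CM C$ be indecomposable, with $\Ext^1(N,B)=0$ and $N\notin\CM B$. Then
$\Ext^1(N,Y)=0$ for all $Y\in\GP B$.
\end{proposition}

\begin{proof}
Choose a left $\add B$-approximation $N\to B'$. It is injective, because
$C[t^{-1}]\cong M_n(\field)$ implies that $N$ embeds in some module in $\add B$. Put
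$\tN=B'\cap N[t^{-1}]$, and let $\iota\colon N\to\tN$ be the inclusion. Then $\tN$ is a
$B$-submodule of $B'$ with torsion free quotient, so $\tN\in\GP B$ by (G).

For $Y\in\GP B$, take an exact sequence in $\GP B$
\begin{equation}\label{eq:cosyz}
0\to Y\to B''\to Y'\to0,\qquad B''\in\add B.
\end{equation}
Any map $N\to Y$ extends to a map $B'\to B''$. The extension sends $\tN$ into $Y$, since
$\tN/N$ is torsion and $Y'$ is torsion free. Hence
$\iota^*\colon\Hom(\tN,Y)\to\Hom(N,Y)$ is bijective for all $Y\in\GP B$. As
$\Ext^1(\tN,B'')=\Ext^1(N,B'')=0$, the sequence \eqref{eq:cosyz} shows that
\[
\iota^*\colon\Ext^1(\tN,Y)\to\Ext^1(N,Y)
\]
is bijective too. It remains to prove that $\tN\in\add B$.

By the duality in (C1), $\iota_*\colon\Ext^1(Y,N)\to\Ext^1(Y,\tN)$ is bijective for all
$Y\in\GP B$. Let $\xi\in\Ext^1(Y',\tN)$ be the class of \eqref{eq:cosyz} for $Y=\tN$. Then
$\xi=\iota_*\eta$ for some $\eta\in\Ext^1(Y',N)$. Since $\Ext^1(B'',N)=0$, we have
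$\eta=h_*\xi$ for some $h\colon\tN\to N$. Thus $(1-\iota h)_*\xi=0$. Now $h\iota$ is not a
unit of the local ring $\End N$, for otherwise $N$ would be a summand of the $B$-module
$\tN$. So $1-h\iota$ is invertible, and hence so is $1-\iota h$. Therefore $\xi=0$ and
$\tN\in\add B$.
\end{proof}

\subsection{Cluster tilting objects}
Put $V=M_{\cS'}$. By (P2), $\cS'$ is disjoint from $\positr$. So \eqref{eq:rk1}, (C1) and
Proposition \ref{prop:ext} give
\begin{equation}\label{eq:V}
M_\cS\in\GP B,\qquad \add V\cap\CM B=0,\qquad \Ext^1(V,\GP B)=0.
\end{equation}

\begin{theorem}\label{thm:sub}
Let $U\in\GP B$ be basic.
\begin{enumerate}
\item $U$ is cluster tilting in $\GP B$ if and only if $U\oplus V$ is cluster tilting in
$\CM C$. In particular, $M_\cS$ is cluster tilting in $\GP B$.
\item In that case, let $U_i\notin\add B$ be an indecomposable summand of $U$. The mutation
sequences of $U\oplus V$ at $U_i$ lie in $\GP B$, and the Gabriel quivers of $U$ and
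$U\oplus V$ have the same arrows at $U_i$.
\item $Q_G$ is the Gabriel quiver of $M_\cS$ without its arrows between summands of $B$.
The cluster variables of $\clalg$ are the $\Psi_X$, where $X$ is an indecomposable summand
of a cluster tilting object of $\GP B$ obtained from $M_\cS$ by mutations.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $U\oplus V$ is cluster tilting. If $X\in\GP B$ and $\Ext^1(U,X)=0$, then
\eqref{eq:V} gives first $X\in\add(U\oplus V)$ and then $X\in\add U$.

Conversely, suppose that $U$ is cluster tilting in $\GP B$. Then $B\in\add U$, and
$U\oplus V$ is rigid by \eqref{eq:V}. Let $X$ be indecomposable with
$\Ext^1(U\oplus V,X)=0$. If $X\in\CM B$, then $X\in\GP B$, so $X\in\add U$. Otherwise
$\Ext^1(M_\cS,X)=0$ by Proposition \ref{prop:ext}. As $M_\cS\oplus V$ is cluster tilting,
$X\in\add V$.

(2) The module $U_i$ is not projective in $\GP B$, so it is not projective in $\CM C$. Its
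replacement satisfies $\Ext^1(U_i^*,B)=0$ and $\Ext^1(U_i^*,U_i)\neq0$. Thus
$U_i^*\in\GP B$ by Proposition \ref{prop:ext}. The middle terms of the mutation sequences
then lie in $\GP B\cap\add(U\oplus V)=\add U$. So the minimal almost split maps at $U_i$
in $\add(U\oplus V)$ are also those in $\add U$.

(3) The first claim follows from (2), (A3) for $\tG$, and Lemma \ref{lem:bridge}. By (1),
(2), (C2) and (C3), the map $\Psi$ turns mutation of cluster tilting objects in $\GP B$
into mutation of seeds. This gives the second claim.
\end{proof}

\subsection{The algebra $\algGP$}
The induction below is the one used in \cite[\S4.5]{JRS}, with a cluster tilting object in
place of $B$.

\begin{lemma}\label{lem:laurent}
Let $U$ be cluster tilting in $\GP B$, with indecomposable summands $U_i$. For every
$M\in\GP B$, the function $\Psi_M$ is a Laurent polynomial in the $\Psi_{U_i}$.
\end{lemma}

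\begin{proof}
We use induction on $e(M)=\dim\Ext^1(U,M)=\dim\Ext^1(M,U)$. If $e(M)=0$, then
$M\in\add U$. Otherwise, by (C2), $\Psi_M\Psi_U$ is a linear combination of functions
$\Psi_X$ for non-split sequences
\[
0\to M\to X\to U\to0\qquad\text{or}\qquad 0\to U\to X\to M\to0 .
\]
Here $X\in\GP B$ by (G). Apply $\Hom(U,-)$ to the first sequence and $\Hom(-,U)$ to the
second. The connecting map is non-zero and $U$ is rigid, so $e(X)<e(M)$.
\end{proof}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item $\clalg\subseteq\algGP$ and $(\algGP)_B=(\clalg)_B$. The cluster algebras $\clalg$
and $\clalgptf$ are isomorphic.
\item $p$ maps $(\algGP)_B$ isomorphically onto $\CC[\opoid]$ and embeds $\algGP$ in
$\CC[\Pi]$.
\item $p$ maps $(\algGPptf)_{B^{-1}}$ isomorphically onto $\CC[\opoid]$ and embeds
$\algGPptf$ in $\CC[\opoid]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:sub}, Lemma \ref{lem:laurent} for $U=M_\cS$, and Theorem
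\ref{thm:retract} give
\[
\clalg\subseteq\algGP\subseteq\CC[\Gr]\cap\FF\subseteq\algMS=(\clalg)_B .
\]
So $(\algGP)_B=\algMS$, and (2) follows from Theorem \ref{thm:retract}. In a Frobenius
category every object is a syzygy. Hence $(\algGPptf)_{B^{-1}}=(\algGP)_B$, which
gives~(3).

It remains to compare $\clalg$ and $\clalgptf$. Since $\Omega$ is an autoequivalence of the
stable category of $\GP B$, the object $U=B\oplus\Omega M_\cS$ is cluster tilting, and each
$\Omega M_I$ has at most one indecomposable summand outside $\add B$. So the field
generated by the $\ptf_{M_I}$, $I\in\cS$, contains all the $\Psi_{U_i}$. By Lemma
\ref{lem:laurent} it contains $\FF$. These $|\cS|$ elements are therefore algebraically
independent and form a seed with quiver $Q_G$. Thus $\Delta_I\mapsto\ptf_{M_I}$ defines an
isomorphism of cluster algebras $\clalg\to\clalgptf$.
\end{proof}

\section{An example with $\algGP\neq\clalg$}\label{sec:ex}

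Nothing above depends on this section. It is known that a locally acyclic cluster algebra
can differ from its upper cluster algebra when frozen variables are not inverted
\cite{BMS}. The following example shows that localisation is needed in Theorem
\ref{thm:main}~(1). Let $(k,n)=(6,12)$ and take the necklace
\[
I_1=\{1,2,3,4,5,6\},\quad I_2=\{2,3,4,5,6,9\},\quad I_3=\{3,4,5,6,8,9\},
\]
extended by $I_{i+3}=I_i+3$. Grade $\CC[\Gr]$ by $\ZZ^{12}$, giving $\Delta_I$ the
indicator vector of $I$ as its degree. Then $\Psi_M$ is homogeneous of degree
$(\dim\operatorname{Cok}y_a)_a$, which we call the degree of $M$
\cite[\S\S8, 9]{JKS1}. Modules of degree $\one=(1,\dots,1)$ have rank two.

\begin{proposition}\label{prop:ex}
In degree $\one$, the algebra $\clalg$ has dimension at most $3$, and $\algGP$ has
dimension at least $4$.
\end{proposition}

\begin{proof}
\emph{Step 1: products of minors.}
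If $I\in\nlace$, $a\in I$ and $3\nmid a$, then $a+1\in I$. In other words, the modules
$M=M_I$ with $I\in\nlace$ have the following property:
\begin{equation}\label{eq:noturn}
\text{for $3\nmid a$, the kernels of $x_{a+1}$ and $y_a$ on $e_a(M/tM)$ meet in $0$.}
\end{equation}
By \eqref{eq:cosyz}, every $M\in\GP B$ inherits it. So if $J,J'$ are complementary and
$M_J,M_{J'}\in\GP B$, then $J$ is a union of two of the blocks $\{1,2,3\}$, $\{4,5,6\}$,
$\{7,8,9\}$, $\{10,11,12\}$. This allows three products $\Delta_J\Delta_{J'}$. By Theorem
\ref{thm:sub}~(3), the bound for $\clalg$ follows once we know that no indecomposable
$M\in\GP B$ of degree $\one$ is rigid.

\emph{Step 2: modules of degree $\one$.}
Using the arrows $x_a$ as inclusions, regard such an $M$ as a chain of lattices
\[
L_0\subset L_1\subset\dots\subset L_{12}=t^{-6}L_0
\]
in $\field^2$, each of colength one in the next. Their homothety classes $v_a$ form a
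closed walk in the Bruhat--Tits tree \cite[Ch. II]{Se}. The two kernels in
\eqref{eq:noturn} are $tL_{a+1}/tL_a$ and $L_{a-1}/tL_a$, so $v_{a-1}\neq v_{a+1}$ for
$3\nmid a$. Thus the walk consists of four geodesics of length $3$, with corners
$v_0,v_3,v_6,v_9$.

The distances $d(v_0,v_6)$ and $d(v_3,v_9)$ lie in $\{0,2,4,6\}$. If one is $6$, or both
are $0$, then the walk lies on a segment. All the $L_a$ are then diagonal in one basis, and
$M$ decomposes. So, after rotating, we may assume that $d(v_0,v_6)\in\{2,4\}$. Let the
lattice $L$ represent the midpoint $v$ of $[v_0,v_6]$. Both $v_3$ and $v_9$ are equidistant
from $v_0$ and $v_6$ and differ from $v$. Hence each of the half walks $v_0,\dots,v_6$ and
$v_6,\dots,v_{12}$ visits $v$ and three distinct neighbours of $v$.

Choose a basis in which $L_0$ and $L_6$, and so also $L$, are diagonal, and put
$\epsilon=\operatorname{diag}(1,0)$. The lattices
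\[
X_a=\begin{cases}
L_a\oplus L_a, & 0\leq a\leq6,\\
\{(u+\epsilon u',u')\colon u,u'\in L_a\}, & 6\leq a\leq12,
\end{cases}
\]
define an extension of $M$ by itself. A splitting would be a map
$\theta\in\End_\field(\field^2)$ that preserves $L_0,\dots,L_6$, such that
$\theta-\epsilon$ preserves $L_6,\dots,L_{12}$. Each of $\theta$ and $\theta-\epsilon$
would preserve three lines in $L/tL$, and so act there as a scalar. But $\epsilon$ does not
act as a scalar. So $M$ is not rigid.

\emph{Step 3: four independent characters.}
Let $H=\{1,2,3,7,8,9\}$ and let $H'=H+3$ be its complement. The projective cover of $M_H$
in $\CM C$ gives an exact sequence
\[
0\to M_{H'}\to M_{I_1}\oplus M_{I_7}\to M_H\to0,
\]
and rotation by $3$ gives another with $H$ and $H'$ interchanged. So $M_H$ and $M_{H'}$
lie in $\CM B$, and then in $\GP B$ by (G). By \eqref{eq:hom}, the endomorphisms of
$M_{H'}$ that factor through $M_{I_1}$, or through $M_{I_7}$, are the multiples of $t^3$.
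Hence $\Ext^1(M_H,M_{H'})\cong\ring/(t^3)$. For $0\leq j\leq3$, let $Z_j$ be the extension
with class $t^j$. It lies in $\GP B$ and has degree $\one$.

Take a maximal non-crossing collection containing $H$. Let $T$ be its cluster tilting
object and $A=(\End T)^{\mathrm{op}}$. We use the expansion formula of
\cite[Thm 4]{GLS12}, in the form given in \cite[Thm 9.11]{JKS3}. It expresses $\Psi_Z$, for
any $Z\in\CM C$, in the cluster of $T$ as
\[
\Psi_Z=x^{[\Hom(T,Z)]}\sum_d\chi\bigl(\Gr_d\Ext^1(T,Z)\bigr)\,x^{-\beta(d)}.
\]
The exponents are classes of $A$-modules, written in the basis of projectives, and
$\beta(d)$ is the class of a module with dimension vector $d$. The map $\beta$ is injective
on vectors supported at the mutable vertices \cite[Prop. 5.5]{JKS3}. So, for a suitable
monomial order, every $\Psi_Z$ has leading exponent $[\Hom(T,Z)]$. Now
\[
[\Hom(T,Z_j)]=[\Hom(T,M_H\oplus M_{H'})]-\beta(d_j),
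\]
where $d_j$ is the dimension vector of the image of the connecting map
$\Hom(T,M_H)\to\Ext^1(T,M_{H'})$. The entry of $d_j$ at $H$ is $3-j$. Hence
$\Psi_{Z_0},\dots,\Psi_{Z_3}$ have distinct leading exponents and are linearly independent.
\end{proof}

\end{document}
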